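\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\ls}{\log^\star}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\step}[1]{\medskip\noindent\texttt{Step #1.}\ }

\begin{document}

\begin{center}
{\bf\Large A short proof of the Levesque--Waldschmidt theorem\\[1mm]
on Thue equations twisted by the powers of a unit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\sc Abstract.}
Take a number field $K$ of degree $d\ge3$, a nonzero $\alpha\in K$ and a unit $\upsilon\in K$ of infinite order. Levesque and Waldschmidt gave an effective bound for the exponent $a$ in the Thue inequalities
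\[
0<|a_0\N_{K/\Q}(x-\alpha\upsilon^ay)|\le m,\qquad xy\ne0,\qquad \Q(\alpha\upsilon^a)=K.
\]
We give a short proof of their bound and of its refined form, by looking at the position of the conjugates of $\alpha\upsilon^ay/x$ relative to the three points $0$, $1$, $\infty$. The proof also lowers the exponent of the Mahler measure of $\upsilon$ in the bound from $d^2(d+2)/2$ to $2d^2$.

\section{Introduction and the main results}\label{S:intro}

Fix an integer $d\ge3$. The notation $X\ll Y$, or $Y\gg X$, means $|X|\le\kappa Y$ with an effectively computable $\kappa>0$ depending on $d$ alone. We put $\ls X=\max\{1,\log X\}$.

Throughout, $K$ is a number field of degree $d$ with regulator $R$, norm $\N=\N_{K/\Q}$ and complex embeddings $\sigma_1,\dots,\sigma_d$. For $\xi\in K$ we write $\xi_i=\sigma_i(\xi)$. We are given $\alpha\in K^\times$, a positive integer $a_0$ such that $a_0\prod_i(X-\alpha_i)\in\Z[X]$, and a unit $\upsilon\in K$ of infinite order. The binary forms
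\[
F_a(X,Y)=a_0\prod_{i=1}^d(X-\alpha_i\upsilon_i^aY)\qquad(a\in\Z)
\]
then have integer coefficients. The size of the data is measured by
\[
\lambda_0=a_0\prod_{i=1}^d\max\{1,|\alpha_i|\}
\qquad\text{and}\qquad
\lambda=\prod_{i=1}^d\max\{1,|\upsilon_i|\}.
\]
For an integer $m\ge1$, we study the triples $(x,y,a)\in\Z^3$ with
\begin{equation}\label{E:Thue}
0<|F_a(x,y)|\le m,\qquad xy\ne0,\qquad \Q(\alpha\upsilon^a)=K.
\end{equation}

\begin{theorem}\label{T:main}
Every solution of \eqref{E:Thue} satisfies
\[
|a|\ll\lambda^{2d^2}(R+\log m+\log\lambda_0)\,R\ls R.
\]
\end{theorem}

With the larger exponent $d^2(d+2)/2$ in place of $2d^2$, this is the main theorem of Levesque and Waldschmidt \cite[Theorem 1]{LW}. Once $a$ is bounded, Proposition \ref{P:Thue} below bounds $x$ and $y$.

Their paper also contains a finer estimate, which depends on the spacing of the numbers $\ell_i=\log|\upsilon_i|$. Number the embeddings so that $\ell_1\le\dots\le\ell_d$, and define $\mu>1$ by
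\[
\log\mu=\begin{cases}
\log\lambda&\text{if $\ell_1=\ell_{d-1}$ or $\ell_2=\ell_d$,}\\
\min\{\ell_{d-1}-\ell_1,\ \ell_d-\ell_2\}&\text{if $\ell_1<\ell_2=\ell_{d-1}<\ell_d$,}\\
\ell_{d-1}-\ell_2&\text{if $\ell_2<\ell_{d-1}$.}
\end{cases}
\]

\begin{theorem}\label{T:fine}
Put $\delta=\max\{\log\mu,\ \lambda^{-2d(d-1)}\}$. Every solution of \eqref{E:Thue} satisfies
\[
|a|\ll\frac{\log\lambda}{\delta}\,(R+\log m+\log\lambda_0+\log\lambda)\,R\,
\ls\!\left(R\,\frac{(\log\lambda)^2}{\delta}\right).
\]
\end{theorem}

Replacing $\delta$ by $\log\mu$ gives \cite[Theorem 2]{LW}.\footnote{The last factor is printed there with $\log$. It has to be read as $\ls$, because its argument can be less than $1$, for instance when $\upsilon^3=\upsilon+1$ and $K=\Q(\upsilon)$.} Replacing it by $\lambda^{-2d(d-1)}$ leads to Theorem \ref{T:main}.

The finiteness of the set of solutions was first obtained in \cite{LW1}, ineffectively, from the subspace theorem. Before \cite{LW}, effective bounds were known for fields with at most one real embedding \cite{LWcubic,LWimag}, for twists having two large and two small conjugates \cite{LW2}, and for powers of a totally real unit \cite{LWreal}. More recently, Hilgart and Ziegler \cite{HZ} allowed several exponents, for $m=1$ and under a rank condition. Hilgart, Premstaller and Ziegler \cite{HPZ} solved completely the twisted family attached to the simplest cubic fields. We know of no proof of the general theorem other than the one in \cite{LW}.

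That proof begins with upper and lower estimates for each conjugate of $x-\alpha\upsilon^ay$. It then distinguishes cases according to the size of the error factors in these estimates and to the position of the smallest conjugate, and constructs three separate approximations. We work instead with the conjugates $t_i$ of
\[
t=\alpha\upsilon^ay/x.
\]
Baker's theory leaves room for at most one $t_i$ near each of the points $0$, $1$, $\infty$. When $a$ is large, the inequality $|\N(t+t^{-1}-2)|\le m^2$ puts some $t_k$ near $1$. Hence $|a(\ell_i-\ell_k)|$ is small for every $i$ other than $1$ and $d$, and this bounds $a$. These two observations replace the estimates for the individual conjugates and the three approximations. Since $\sigma_k$ turns out to be real, Liouville's inequality also replaces the root separation theorem of Gourdon and Salvy \cite{GS} used in \cite{LW}. This accounts for the smaller exponent.

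Several ingredients are due to Levesque and Waldschmidt. The three classical tools of \S\ref{SS:tools} are the ones they use. The lower bound of our Step 1 is essentially that of \cite[\S3]{LW2} and \cite[\S4, Step 4]{LW}. The use of such a bound to show that an extremal embedding is unique appears in \cite[\S\S9, 11]{LW2}. Lemma \ref{L:conj}(a) is a variant of a lemma in \cite[\S3.5]{LW}, and the cyclic permutation in our Step 2 comes from \cite[\S4, Step 7]{LW}. Lemma \ref{L:conj}(b) is of a standard type; compare \cite[Theorem 1]{BDFPS}. We prove all of these statements below, and quote no result of \cite{LW}.

We end this section with some facts on the absolute logarithmic height $\h$ (see \cite[Chapter 3]{W}). A nonzero algebraic number $\xi$ of degree at most $D$ satisfies Liouville's inequality $\bigl|\log|\xi|\bigr|\le D\,\h(\xi)$. We have $d\,\h(\alpha)\le\log\lambda_0$ and $d\,\h(\upsilon)=\log\lambda$, so that
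\[
\bigl|\log|\alpha_i|\bigr|\le\log\lambda_0,\qquad|\ell_i|\le\log\lambda .
\]
Every unit of $K$ of infinite order has height $\gg1$, by Kronecker's theorem and the fact that the algebraic integers of bounded degree and height form a finite, computable set. Therefore
\[
\log\lambda\gg1\qquad\text{and}\qquad\delta\ll\log\lambda.
\]
Finally, the $\ell_i$ add up to $0$ and the positive ones add up to $\log\lambda$. Thus $\ell_d-\ell_1\ge\frac1d\log\lambda$. Moreover,
\begin{equation}\label{E:mu}
\text{if $\ell_2=\ell_{d-1}$, then every nonzero $|\ell_i-\ell_j|$ is at least $\log\mu$.}
\end{equation}
This is clear in the second case of the definition of $\mu$. In the first case the $\ell_i$ take just two values, of opposite signs, and one of these is $\pm\log\lambda$.

\section{Examples}

The following two examples, which are not used later, show the range of $\mu$.

Suppose that $\ell_1=\ell_2$ and $\ell_{d-1}=\ell_d$, as happens whenever $\Q(\upsilon)\ne K$. This situation is considered in \cite[\S2]{LW}. Here $\log\mu=\ell_d-\ell_1\gg\log\lambda$, and Theorem \ref{T:fine} reads
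\[
|a|\ll(R+\log m+\log\lambda_0+\log\lambda)\,R\ls(R\log\lambda).
\]

At the other extreme, let $K$ be generated by a root $\upsilon$ of $X^3-nX^2+1$, where $n\to\infty$. Then $\lambda=\upsilon_3\sim n$, while $\upsilon_1\sim-n^{-1/2}$ and $\upsilon_2\sim n^{-1/2}$. From $\upsilon_i^2(n-\upsilon_i)=1$ we get
\[
\log\mu=\ell_2-\ell_1=\frac12\log\frac{n-\upsilon_1}{n-\upsilon_2}\sim\lambda^{-3/2}.
\]
So some power of $\lambda$ must be lost in passing from Theorem \ref{T:fine} to Theorem \ref{T:main}.

\section{Auxiliary results}

\subsection{Diophantine tools}\label{SS:tools}

We quote three classical results. The first is a lower bound for linear forms in logarithms \cite[Theorem 9.1]{W}, in the form stated in \cite[Proposition 2]{LW2}.

\begin{proposition}\label{P:Baker}
Let $\eta_1,\dots,\eta_s$ be nonzero elements of a subfield of $\C$ of degree at most $D$, and let $c_1,\dots,c_s\in\Z$. Suppose that the real numbers $A_1,\dots,A_s,B$ satisfy
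\[
\max\{1,\h(\eta_n)\}\le A_n\le A_s,\qquad B\ge\max\{2,\ |c_n|A_n/A_s\}\qquad(1\le n\le s).
\]
If $\xi=\eta_1^{c_1}\cdots\eta_s^{c_s}\ne1$, then
\[
|\xi-1|>\exp\{-\kappa(s,D)A_1\cdots A_s\log B\},
\]
where $\kappa(s,D)$ is effectively computable in terms of $s$ and $D$.
\end{proposition}

The second is the bound of Bugeaud and Gy\H{o}ry for a single Thue equation \cite[Theorem 3]{BG}.

\begin{proposition}\label{P:Thue}
Let $F\in\Z[X,Y]$ be a form of degree $d$ such that $K$ is generated by a root of $F(X,1)$. Let $Q\ge3$ bound the absolute values of its coefficients. If $x,y\in\Z$ and $0<|F(x,y)|\le m$, then
\[
\log\max\{|x|,|y|\}\ll R\,(\ls R)(R+\log Q+\ls m).
\]
\end{proposition}

The third goes back to Siegel; see \cite[Lemma 1]{BG} or \cite[Proposition 4.3.9]{EG}.

\begin{proposition}\label{P:units}
The field $K$ has a fundamental system of units $u_1,\dots,u_r$ such that $\h(u_1)\cdots\h(u_r)\ll R$ and, for all real $z_1,\dots,z_r$,
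\[
\max_n|z_n|\ll\max_i\Bigl|\sum_{n=1}^r z_n\log|\sigma_i(u_n)|\Bigr|.
\]
\end{proposition}

Since $\h(u_n)\gg1$, it follows that $R\gg1$ and $\h(u_n)\ll R$. It also follows that every nonzero algebraic integer $\beta\in K$ can be written
\begin{equation}\label{E:decomp}
\beta=\rho\,u_1^{b_1}\cdots u_r^{b_r},\qquad \h(\rho)\ll R+\log|\N\beta|,\qquad b_n\ll\h(\beta).
\end{equation}
Indeed, by Dirichlet's theorem there are real numbers $z_n$ with
\[
\log|\beta_i|-\tfrac1d\log|\N\beta|=\sum_nz_n\log|\sigma_i(u_n)|\qquad(1\le i\le d),
\]
and then $z_n\ll\h(\beta)$. Round each $z_n$ towards zero to get $b_n$. The resulting algebraic integer $\rho$ satisfies $\log|\rho_i|\le\frac1d\log|\N\beta|+d\sum_n\h(u_n)$ for all $i$.

\subsection{Comparison with a real conjugate}

\begin{lemma}\label{L:conj}
Let $\sigma_k$ be a real embedding and let $j\ne k$.

{\rm(a)} If $\ell_j=\ell_k$, then $\ell_1=\ell_2$ and $\ell_{d-1}=\ell_d$.

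{\rm(b)} If $\ell_j\ne\ell_k$, then $|\ell_j-\ell_k|\gg\lambda^{-2d(d-1)}$.
\end{lemma}

\begin{proof}
Put $\eta=\upsilon_j\overline{\upsilon_j}/\upsilon_k^2=e^{2(\ell_j-\ell_k)}$. Neither $\sigma_j$ nor $\overline{\sigma_j}$ equals $\sigma_k$, and the Galois group permutes the embeddings transitively. So each conjugate of $\eta$ has the form $\upsilon_p\upsilon_q/\upsilon_n^2$ with $p,q\ne n$, and every index $n$ occurs.

(a) Here $\eta=1$. Taking $n=1$ gives $2\ell_1=\ell_p+\ell_q\ge2\ell_2$. Taking $n=d$ gives $2\ell_d\le2\ell_{d-1}$.

(b) The nonzero number $\eta-1$ has degree at most $d^2(d-1)/2$ and height at most $\log2+\frac4d\log\lambda$. By Liouville's inequality, $|\eta-1|\gg\lambda^{-2d(d-1)}$. It remains to use $|\log\eta|\ge\frac12\min\{1,|\eta-1|\}$.
\end{proof}

\section{Proof of Theorem \ref{T:fine}}

Let $(x,y,a)$ satisfy \eqref{E:Thue}. Passing from $\upsilon$ to $\upsilon^{-1}$ changes neither $\lambda$ nor $\mu$, so we may suppose $a\ge0$. The numbers
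\[
t_i=\alpha_i\upsilon_i^a\,y/x\qquad(1\le i\le d)
\]
are the conjugates of a generator of $K$. In particular they are pairwise distinct, and different from $0$ and $1$. Put
\[
H=R+\log m+\log\lambda_0+\log\lambda,\qquad U=R\Bigl(1+\frac{a\log\lambda}{H}\Bigr),
\]
\[
E=\kappa_1RH(\log\lambda)\ls U,\qquad\varepsilon=e^{-E}.
\]
The effective constant $\kappa_1$ depends only on $d$. We take it large enough for Step 1 to hold and for $E\ge H$ and $\varepsilon\le1/5$. Note that $U\ge R\gg1$. Steps 1 to 4 will show that
\begin{equation}\label{E:goal}
a\delta\ll E.
\end{equation}

\step{1} {\it Let $\xi=\pm\dfrac{t_i(1-t_j)}{t_p(1-t_q)}$, with arbitrary indices $i,j,p,q$. If $|\xi-1|\le4\varepsilon$, then $\xi=1$.}

\medskip
The algebraic integer $\beta=a_0(x-\alpha\upsilon^ay)$ satisfies $0<|\N\beta|\le\lambda_0^{d-1}m$. The coefficients of $F_a$ are bounded by $2^d\lambda_0\lambda^a$, so Proposition \ref{P:Thue} yields
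\[
\h(\beta)\ll R(\ls R)(H+a\log\lambda)=HU\ls R\ll HU^2.
\]
Write $\beta$ as in \eqref{E:decomp}, with $\h(\rho)\ll H$ and $b_n\ll HU^2$. Since $1-t_j=\beta_j/(a_0x)$, we have
\[
\xi=\prod_{n=1}^r\Bigl(\frac{\sigma_j(u_n)}{\sigma_q(u_n)}\Bigr)^{b_n}
\cdot\Bigl(\frac{\upsilon_i}{\upsilon_p}\Bigr)^{a}
\cdot\Bigl(\pm\frac{\alpha_i\rho_j}{\alpha_p\rho_q}\Bigr).
\]
Proposition \ref{P:Baker} applies with $s=r+2$, $D=d!$ and
\[
A_n=\kappa\,\h(u_n)\quad(n\le r),\qquad A_{r+1}=\kappa\log\lambda,\qquad A_{r+2}=\kappa^2H,
\]
for a large enough $\kappa\ll1$. Here $A_1\cdots A_s\ll RH\log\lambda$, and we may take $B\ll U^3$. So if $\xi\ne1$, then $|\xi-1|>\exp\{-\kappa'RH(\log\lambda)\ls U\}$ with $\kappa'\ll1$. This exceeds $4\varepsilon$ when $\kappa_1$ is large.\qed

\step{2} {\it Each of the three disjoint sets
\[
\Delta_0=\{|z|\le\varepsilon\},\qquad\Delta_1=\{|z-1|\le\varepsilon\},\qquad\Delta_\infty=\{|z|\ge1/\varepsilon\}
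\]
contains at most one of the $t_i$. If $d=3$, one of the sets contains none.}

\medskip
On $\Delta_0$, $\Delta_1$, $\Delta_\infty$ respectively, the functions $1-z$, $z$, $1-1/z$ are within $\varepsilon$ of $1$. If $w_1,w_2,w_3$ are within $\varepsilon\le1/5$ of $1$, then $w_1w_2/w_3$ is within $4\varepsilon$ of $1$.

Suppose that $t_i$ and $t_j$ lie in the same set. Then one of the quotients
\[
\frac{1-t_i}{1-t_j},\qquad\frac{t_i}{t_j},\qquad\frac{1-1/t_i}{1-1/t_j}
\]
is within $4\varepsilon$ of $1$. By Step 1 it equals $1$, and so $i=j$.

Now suppose that $d=3$ and that $t_i\in\Delta_0$, $t_j\in\Delta_1$, $t_p\in\Delta_\infty$. In the same way, Step 1 gives $t_j(1-1/t_p)=1-t_i$. The Galois group of a cubic contains the cycle $i\mapsto j\mapsto p\mapsto i$, which turns this identity into $t_p(1-1/t_i)=1-t_j$. That is impossible: the left side has modulus at least $20$, and the right side at most $1/5$.\qed

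\medskip
If $a\log\lambda<8d^2E$, then \eqref{E:goal} holds, because $\delta\ll\log\lambda$. In Steps 3 and 4 we therefore assume that $a\log\lambda\ge8d^2E$.

\step{3} {\it There is an index $k$ with $t_k\in\Delta_1$, and the embedding $\sigma_k$ is real.}

\medskip
The function $\varphi(z)=|1-z|^2/|z|=|z+z^{-1}-2|$ is at least $\max\{|z|,|z|^{-1}\}-3$. As $F_a(0,1)$ and $xy$ are nonzero integers,
\begin{equation}\label{E:norm}
\prod_{i=1}^d\varphi(t_i)=\frac{F_a(x,y)^2}{a_0\,|F_a(0,1)|\,|xy|^d}\le m^2\le\varepsilon^{-2}.
\end{equation}
On the other hand,
\[
\log|t_d/t_1|\ge a(\ell_d-\ell_1)-2\log\lambda_0\ge(8d-2)E.
\]
So one of $|t_d|$ and $|t_1|^{-1}$ is at least $\varepsilon^{-(4d-1)}$, and the corresponding factor in \eqref{E:norm} is at least $\varepsilon^{-(4d-2)}$. Among the other $d-1$ factors there must be one with $\varphi(t_k)\le\varepsilon^4$. Then $|t_k|\le4$, and so $|1-t_k|\le2\varepsilon^2\le\varepsilon$.

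The complex conjugate of $t_k$ is one of the $t_i$ and also lies in $\Delta_1$. By Step 2, $t_k$ is real. Since $t_k$ generates $\sigma_k(K)$, the embedding $\sigma_k$ is real.\qed

\step{4} {\it There is an index $j$ with $|\ell_j-\ell_k|\ge\frac12\log\mu$ and $a|\ell_j-\ell_k|\le4E$.}

\medskip
Call an index $i$ {\it far} if $a|\ell_i-\ell_k|>4E$. We have
\[
\bigl|\log|t_i|-a(\ell_i-\ell_k)\bigr|\le\bigl|\log|t_k|\bigr|+2\log\lambda_0\le3E.
\]
Hence a far index has $t_i\in\Delta_0$ if $\ell_i<\ell_k$, and $t_i\in\Delta_\infty$ if $\ell_i>\ell_k$. By Step 2 there is at most one far index of each kind. As the $\ell_i$ are ordered, only $1$ and $d$ can be far. If $d=3$, Step 2 also shows that they are not both far.

If $\ell_2<\ell_{d-1}$, then $\log\mu=\ell_{d-1}-\ell_2$, and either $j=2$ or $j=d-1$ has the required properties.

If $\ell_2=\ell_{d-1}$, then by \eqref{E:mu} we only need an index $j$ which is not far and has $\ell_j\ne\ell_k$. We can take $j=2$ unless $\ell_2=\ell_{d-1}=\ell_k$. In that remaining case no $i\ne k$ has $\ell_i=\ell_k$. Otherwise Lemma \ref{L:conj}(a) would make $\ell_1,\dots,\ell_d$ all equal, hence all zero, whereas $\lambda>1$. So $\{2,\dots,d-1\}=\{k\}$, that is, $d=3$ and $k=2$. We then take for $j$ one of the indices $1$, $3$ which is not far.\qed

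\medskip
For this index $j$, Lemma \ref{L:conj}(b) also gives $|\ell_j-\ell_k|\gg\lambda^{-2d(d-1)}$. Thus $|\ell_j-\ell_k|\gg\delta$, and \eqref{E:goal} is proved.

\step{5} {\it End of the proof.} Written out, \eqref{E:goal} says that
\begin{equation}\label{E:last}
a\ll\frac{\log\lambda}{\delta}\,HR\ls U.
\end{equation}
Put $V=R(\log\lambda)^2/\delta$, so that $V\gg R\gg1$. Inserting \eqref{E:last} in the definition of $U$, we find
\[
U\ll R+RV\ls U\ll V^2\sqrt U.
\]
Hence $U\ll V^4$ and $\ls U\ll\ls V$. Theorem \ref{T:fine} now follows from \eqref{E:last}.\qed

\section{Proof of Theorem \ref{T:main}}

Since $R\gg1$, $\log\lambda\gg1$ and $\delta\ge\lambda^{-2d(d-1)}$, we have
\[
H\ll(R+\log m+\log\lambda_0)\log\lambda
\qquad\text{and}\qquad
\ls V\ll(\ls R)\log\lambda,
\]
with $H$ and $V$ as above. Theorem \ref{T:fine} therefore gives
\[
|a|\ll\lambda^{2d(d-1)}(\log\lambda)^3(R+\log m+\log\lambda_0)\,R\ls R.
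\]
As $(\log\lambda)^3\ll\lambda^{2d}$, this proves Theorem \ref{T:main}.\qed

\end{document}
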